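# When does a Redfield dynamics obey the second law of thermodynamics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argentieri, Benatti, Floreanini and Pezzutto found numerically that the Redfield dynamics of a driven qubit violates the second law, and suggested that this is the usual fate of Redfield dynamics lacking complete positivity. We prove a dichotomy for an $n$-level system with arbitrary couplings to independent baths. If two orthogonal states are connected by no coupling operator, the second law fails at all temperatures for almost every Hamiltonian. Otherwise it holds for hot, wide-band Ohmic baths, typically without complete positivity. Fewer than $2n-2$ couplings always lead to the first case, and this number is sharp. For generic couplings below the threshold, and for few-body couplings on enough sites, every Redfield dynamics that is not completely positive violates the second law. We also find the exact threshold in the presence of an ancilla of any dimension, and show that the original qubit model obeys the second law at high temperature.

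## 1. Introduction

A quantum system in weak contact with its surroundings is commonly described by a Markovian master equation. Second-order perturbation theory gives the Redfield equation [3]. A further time average makes the evolution completely positive [4], and complete positivity guarantees a non-negative internal entropy production [5].

The authors of [1,2] asked what happens without that average. For the Redfield equation of a driven micro-circuit [6], they found numerically that the entropy production can be negative. They left open whether this happens for all dynamics that are not completely positive, and expected it to be the rule for those of Redfield form.

For abstract generators the matter has since been clarified. Relative entropy decreases under all positive trace-preserving maps [7]. Moreover, non-negative entropy production on all states is equivalent to positivity of the evolution: this was shown for phase-covariant qubits in [8] and in any finite dimension in [9].

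These results do not say which Redfield equations are positive. Loss of positivity is well known in particular models [2,10]. The closest general results we know concern *complete* positivity, which generically fails for a single coupling operator [11] and for baths acting on only part of the system [12]. By [7], such a failure need not have thermodynamic consequences for the system.

In the following we give an answer for every set of coupling operators and almost every Hamiltonian (Theorem 1). For generic couplings and for few-body couplings we remove all exceptions on the Hamiltonian and the baths (Theorem 2). Finally, we treat the micro-circuit analytically (Theorem 3). We set $\hbar=k_B=1$, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

## 2. The second law and positivity

Let $\gamma_t=e^{t\mathbb L}$ preserve trace and hermiticity on the $n\times n$ matrices, $n\ge2$. Add an inert $k$-level ancilla and put $\mathbb L_k=\mathbb L\otimes\mathrm{id}_k$. The value $k=1$ describes the system alone. The dynamics is *$k$-positive* if $\gamma_t\otimes\mathrm{id}_k$ is positive for all $t\ge0$, and completely positive if it is $n$-positive.

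The internal entropy production of a faithful state is

$$
\sigma_k(\varrho)=-\mathrm{Tr}\big(\mathbb L_k[\varrho]\,(\log\varrho+\Theta\otimes 1)\big). \tag{1}
$$

The choice $\Theta=H/T$ gives the Clausius expression. The choice $\Theta=-\log\varrho^{\rm st}$, with $\varrho^{\rm st}$ stationary, gives Spohn's expression [5], also used in [1].

We say that the dynamics *obeys the second law at level $k$* if it has a faithful stationary state and Spohn's $\sigma_k$ is non-negative. We say that it *violates the second law at level $k$* if $\sigma_k$ is unbounded below for every Hermitian $\Theta$. A violation in this sense cannot be repaired by changing the observable that defines heat.

The following is the known link with positivity [7–9], applied to $\mathbb L_k$.

**Proposition 1.** *A $k$-positive dynamics with a faithful stationary state obeys the second law at level $k$. A dynamics that is not $k$-positive violates it.*

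*Proof.* In the first case $\sigma_k$ is minus the time derivative of the relative entropy with respect to $\varrho^{\rm st}\otimes1/k$, which does not increase [7].

For the second, recall Kossakowski's criterion [13]: the dynamics is $k$-positive if and only if

$$
\langle\phi|\,\mathbb L_k\big[|\psi\rangle\langle\psi|\big]\,|\phi\rangle\ge0\qquad\text{for all }\psi\perp\phi . \tag{2}
$$

Suppose (2) fails for unit vectors $\psi,\phi$. Near $|\psi\rangle\langle\psi|$ there is a state $\varrho_0$ with kernel $\mathbb C\phi$ and $\langle\phi|\mathbb L_k[\varrho_0]|\phi\rangle=-b<0$. On $(1-\epsilon)\varrho_0+\epsilon|\phi\rangle\langle\phi|$, expression (1) equals $b\log\epsilon+O(1)$, which tends to $-\infty$. ∎

## 3. Open quantum systems of Redfield type

Let the system couple to its environment through non-zero traceless Hermitian matrices $A_1,\dots,A_m$, with complex span $V$. A Redfield generator has the form

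$$
\mathbb L[\varrho]=-i[H,\varrho]+\lambda^2\sum_{\alpha=1}^m\Big([\Lambda_\alpha\varrho,A_\alpha]+[A_\alpha,\varrho\Lambda_\alpha^\dagger]\Big). \tag{3}
$$

The matrices $\Lambda_\alpha$ encode the environment. None of our results depends on the value of $\lambda\neq0$, so they hold at arbitrarily weak coupling.

For *independent baths* with temperatures $T_\alpha$ and spectral densities $J_\alpha$,

$$
\Lambda_\alpha=\int_0^\infty\! du\,G_\alpha(u)\,e^{-iHu}A_\alpha e^{iHu},\qquad
G_\alpha(u)=\int_0^\infty\! d\omega\,J_\alpha(\omega)\Big(\coth\frac{\omega}{2T_\alpha}\cos\omega u-i\sin\omega u\Big). \tag{4}
$$

We assume that these integrals converge absolutely and that $J_\alpha$ is continuous and positive for $\omega>0$. We extend $J_\alpha$ to an odd function. In an eigenbasis of $H$ one has $(\Lambda_\alpha)_{ij}=\Gamma_\alpha(E_j-E_i)(A_\alpha)_{ij}$, where

$$
\Gamma_\alpha(\omega)=\int_0^\infty\! du\,G_\alpha(u)e^{i\omega u},\qquad
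\mathrm{Re}\,\Gamma_\alpha(\omega)=\pi g_\alpha(\omega),\qquad
g_\alpha(\omega)=\frac{J_\alpha(\omega)}{1-e^{-\omega/T_\alpha}} .
$$

Note that $g_\alpha(\omega)-g_\alpha(-\omega)=J_\alpha(\omega)$. The Hermitian matrices

$$
F_\alpha=\frac{\Lambda_\alpha-\Lambda_\alpha^\dagger}{2i}
$$

involve only $\mathrm{Im}\,G_\alpha$, and so **do not depend on the temperatures**.

### A quadratic form

Let $Y_k$ be the set of traceless matrices of rank at most $k$. It consists exactly of the partial traces over the ancilla of $|\psi\rangle\langle\phi|$ with $\psi\perp\phi$. If $X$ is this partial trace, the left side of (2) equals $\lambda^2q(X)$, where

$$
q(X)=2\,\mathrm{Re}\sum_\alpha\overline{a_\alpha(X)}\;\mathrm{Tr}(\Lambda_\alpha X),\qquad a_\alpha(X)=\mathrm{Tr}(A_\alpha X). \tag{5}
$$

Thus *the dynamics is $k$-positive if and only if $q\ge0$ on $Y_k$.*

Call a non-zero traceless matrix $X$ *dark* if the vector $a(X)\in\mathbb C^m$ vanishes. A dark matrix of rank one corresponds to orthogonal states with $\langle\phi|A_\alpha|\psi\rangle=0$ for all $\alpha$. Dark matrices are zeros of $q$. As in the theory of entanglement witnesses [14], the zeros constrain a non-negative form.

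**Lemma 1.** *Let the dynamics be $k$-positive. Let $X(\zeta)$ be a holomorphic curve in $Y_k$ with $X(0)=X_0$ and $a(X(\zeta))=\zeta z$, where $z\in\mathbb C^m$. Then*

$$
\sum_\alpha\bar z_\alpha\mathrm{Tr}(\Lambda_\alpha X_0)=0,\qquad\sum_\alpha\bar z_\alpha\mathrm{Tr}(F_\alpha X_0)=0. \tag{6}
$$

*In particular, if the dynamics is completely positive and the $A_\alpha$ are linearly independent, then $\Lambda_\alpha\in V+\mathbb C1$.*

*Proof.* We have $q(X(\zeta))=2\,\mathrm{Re}\big[\bar\zeta\sum_\alpha\bar z_\alpha\mathrm{Tr}(\Lambda_\alpha X_0)\big]+O(|\zeta|^2)$, and the phase of $\zeta$ is arbitrary. This gives the first equation.

The set $Y_k$ is closed under adjoints, and $q(X^\dagger)$ is (5) with $\Lambda_\alpha^\dagger$ in place of $\Lambda_\alpha$. So the first equation also holds for the $\Lambda_\alpha^\dagger$. Subtracting gives the second.

For $k=n$ and independent $A_\alpha$, straight lines through any dark $X_0$ realize every $z$. Hence $\mathrm{Tr}(\Lambda_\alpha X_0)=0$ for all dark $X_0$, which is the last claim. ∎

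### Ohmic baths

For $J(\omega)=\omega e^{-|\omega|/\omega_c}$ one has $\mathrm{Re}\,\Gamma(0)=\pi T$.

**Lemma 2.** *For this bath and $|\omega|\le\nu\le2\omega_c$,*

$$
|\Gamma(\omega)-\Gamma(0)|\le\pi T\,\theta(\nu),\qquad
\theta(\nu)=\frac{5\nu}{\pi}\Big(\frac1T+\frac1{\omega_c}\Big)\Big(\frac32+\log\frac{2\omega_c}{\nu}\Big). \tag{7}
$$

*Proof.* The function $h(\omega)=\omega\coth(\omega/2T)$ is convex on $[0,\infty)$, with $h(0)=2T$, $h'(0)=0$ and $0\le h'\le1$. Put $p=he^{-\omega/\omega_c}$. Then $|\mathrm{Re}\,G|\le\int_0^\infty p\le\omega_c^2(1+2T/\omega_c)$. Two integrations by parts give

$$
u^2|\mathrm{Re}\,G(u)|\le|p'(0)|+\int_0^\infty|p''|\le4+4T/\omega_c .
$$

Also $\mathrm{Im}\,G(u)=\mathrm{Im}\,(\omega_c^{-1}+iu)^{-2}$. Therefore $|G(u)|\le5(1+T/\omega_c)\min(\omega_c^2,u^{-2})$. Multiply by $|e^{i\omega u}-1|\le\min(2,\nu u)$ and integrate over $u$. ∎

For fixed $\nu$, one makes $\theta$ arbitrarily small by taking first $\omega_c$ and then $T$ large.

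## 4. Internal entropy production: arbitrary couplings

Fix the couplings, the spectral densities, and a Hermitian matrix $H_0$ that is not a multiple of the identity. Let $H=UH_0U^\dagger$ with $U$ unitary. "Almost every $U$" will mean outside a closed set of Haar measure zero *that does not depend on the temperatures*.

**Theorem 1.** *Let the baths be independent and $1\le k<n$.*

*(a) If $Y_k$ contains a dark matrix, then for almost every $U$ the dynamics violates the second law at level $k$, at all temperatures.*

*(b) If $Y_k$ contains no dark matrix, put*

$$
\delta_k=\Big(\sum_\alpha\|A_\alpha\|^2\Big)^{-1/2}\min_{X\in Y_k,\ \|X\|=1}|a(X)|>0 .
$$

*Take Ohmic baths with common $T$ and $\omega_c$, and any $H$ whose spectral width is at most $\nu\le2\omega_c$. If $\theta(\nu)<\delta_k$, the dynamics obeys the second law at level $k$. If $\dim V<n^2-1$, then for almost every $U$ it is nevertheless not completely positive, at any temperature.*

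The proof tests the second equation in (6) by averaging over $U$. The decisive quantity in this average has a definite sign because $\omega J_\alpha(\omega)>0$, that is, because the baths exert friction.

**Lemma 3.** *There are numbers $w_\alpha$ with $\mathrm{Im}\,w_\alpha>0$ and the following property. If $X$ is dark and $z\in\mathbb C^m$, then $\sum_\alpha\bar z_\alpha\mathrm{Tr}(F_\alpha X)\ne0$ for almost every $U$, unless*

$$
\sum_\alpha\bar z_\alpha\big(w_\alpha A_\alpha X+\bar w_\alpha XA_\alpha\big)=0. \tag{8}
$$

*Proof.* Write $F_\alpha=\mathbb F_\alpha[A_\alpha]$. In an eigenbasis of $H$, the hermiticity-preserving map $\mathbb F_\alpha$ multiplies the $(i,j)$ entry by $f_\alpha(E_j-E_i)$, where

$$
f_\alpha(\omega)=\frac{\Gamma_\alpha(\omega)-\overline{\Gamma_\alpha(-\omega)}}{2i},\qquad\mathrm{Im}f_\alpha(\omega)=-\frac\pi2J_\alpha(\omega).
$$

For traceless $X,Z,A$ define

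$$
\tau_\alpha(X,Z,A)=\int dU\;\mathrm{Tr}(HZ)\,\mathrm{Tr}\big(X\,\mathbb F_\alpha[A]\big).
$$

This trilinear form is invariant under simultaneous unitary conjugation. Such forms are linear combinations of products of traces [15], and on traceless matrices only $\mathrm{Tr}(ZAX)$ and $\mathrm{Tr}(ZXA)$ survive. Since $\tau_\alpha$ is real on Hermitian arguments, we can write

$$
\tau_\alpha(X,Z,A)=\mathrm{Tr}\big(Z(w_\alpha AX+\bar w_\alpha XA)\big). \tag{9}
$$

Let $\{e_p\}$ be an orthonormal Hermitian basis of the traceless matrices. Take $X=e_p$, $A=e_l$, $Z=i[e_l,e_p]$ and sum over $p,l$. Because $\mathrm{Tr}([A,X]\{A,X\})=0$, the right side of (9) gives

$$
\mathrm{Im}\,w_\alpha\sum_{p,l}\|[e_l,e_p]\|^2 .
$$

On the left, $\mathrm{Tr}(HZ)=\mathrm{Tr}(i[H,e_l]\,e_p)$. The summed integrand is therefore

$$
\sum_l\mathrm{Tr}\big(i[H,e_l]\,\mathbb F_\alpha[e_l]\big)
=\sum_{i,j}i\,\omega_{ij}f_\alpha(\omega_{ij})
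=\frac\pi2\sum_{i,j}\omega_{ij}J_\alpha(\omega_{ij})>0,
$$

where $\omega_{ij}=E_j-E_i$. The first equality evaluates the same trace of superoperators in the basis $|i\rangle\langle j|$. Hence $\mathrm{Im}\,w_\alpha>0$.

Now $\sum_\alpha\bar z_\alpha\mathrm{Tr}(F_\alpha X)$ is real-analytic on the connected unitary group and independent of the temperatures. Its zero set is closed and null unless it vanishes identically. In that case (9) shows that the left side of (8) is orthogonal to all traceless $Z$. It is itself traceless because $X$ is dark, so it vanishes. ∎

*Proof of Theorem 1(a).* By Proposition 1 and Lemma 1, it suffices to find a curve as in Lemma 1 for which (8) fails at $X=X_0$.

Suppose first that some dark $X_0\in Y_k$ has a range $R$ that is not invariant under all the $A_\alpha$. Choose $\psi=X_0\xi\in R$ and $\chi\perp R$ such that $z_\alpha=\langle\chi|A_\alpha|\psi\rangle$ is not zero for all $\alpha$. The line $X_0+\zeta|\psi\rangle\langle\chi|$ lies in $Y_k$, and along it $a=\zeta z$. The matrix element of the left side of (8) between $\chi$ and $\xi$ is $\sum_\alpha w_\alpha|z_\alpha|^2$. Its imaginary part is positive, so (8) fails.

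Otherwise every dark matrix in $Y_k$ has an invariant range. Let $R$ be one such range. It is a proper non-zero subspace, and $R^\perp$ is also invariant. For unit vectors $\psi\in R$ and $\phi\in R^\perp$, both $|\psi\rangle\langle\phi|$ and $|\phi\rangle\langle\psi|$ are dark. Hence all such $\psi$ and $\phi$ are common eigenvectors of the couplings.

It follows that $A_\alpha=c_\alpha A$ with real $c_\alpha\ne0$, where $A$ equals $\mu$ on $R$ and $\mu'\ne\mu$ on $R^\perp$. Take

$$
X(\zeta)=\big(|\psi\rangle+\zeta|\phi\rangle\big)\big(\langle\phi|-\zeta\langle\psi|\big)\in Y_1,\qquad z_\alpha=c_\alpha(\mu'-\mu).
$$

Then (8) would require $\sum_\alpha c_\alpha^2(w_\alpha\mu+\bar w_\alpha\mu')=0$. The imaginary part of this sum is $(\mu-\mu')\sum_\alpha c_\alpha^2\,\mathrm{Im}\,w_\alpha\ne0$. ∎

*Proof of Theorem 1(b).* Lemma 2 gives $\|\Lambda_\alpha-\Gamma(0)A_\alpha\|\le\pi T\theta\|A_\alpha\|$. For non-zero $X\in Y_k$, the Cauchy–Schwarz inequality then yields

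$$
q(X)\ge2\pi T\,|a(X)|^2\,(1-\theta/\delta_k)>0 .
$$

So the dynamics is $k$-positive, and time averaging produces a stationary state $\varrho^{\rm st}=\sum_ip_i|\psi_i\rangle\langle\psi_i|$, with $p_i>0$. If $\phi\neq0$ were in its kernel, we would have

$$
0=\langle\phi|\mathbb L[\varrho^{\rm st}]|\phi\rangle=\lambda^2\sum_ip_i\,q(|\psi_i\rangle\langle\phi|)>0 .
$$

Thus $\varrho^{\rm st}$ is faithful and Proposition 1 applies.

If $\dim V<n^2-1$, there is a Hermitian dark matrix $X_0=\sum_ix_i|i\rangle\langle i|$. It cannot commute with all the $A_\alpha$. Otherwise two eigenvectors with different eigenvalues would give a dark matrix of rank one. So there are $i,j$ with $x_i\ne x_j$ such that the vector $z_\alpha=\langle i|A_\alpha|j\rangle$ is non-zero.

Apply Lemma 1 with $k=n$ to the line $X_0+\zeta|j\rangle\langle i|$. The $(i,j)$ entry of the left side of (8) has imaginary part $(x_j-x_i)\sum_\alpha|z_\alpha|^2\,\mathrm{Im}\,w_\alpha\ne0$. By Lemma 3, complete positivity fails for almost every $U$. ∎

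### How many couplings are needed

The absence of dark matrices in $Y_k$ means that $V+\mathbb C1$ is a $k$-transitive space of operators. The dimension count for such spaces is known [16], and we recall it.

The cone $Y_k$ is the image of the irreducible quadric $\mathrm{Tr}(\Psi\Phi^T)=0$, with $\Psi,\Phi\in\mathbb C^{n\times k}$, so it is irreducible. It is a hypersurface in the variety of matrices of rank at most $k$, and therefore has dimension

$$
m_k=k(2n-k)-1 .
$$

Fewer than $m_k$ linear equations always have a non-zero solution in $Y_k$. If there are at least $m_k$ generic ones, they have none.

Hermitian tuples are Zariski dense among complex tuples. So "generic" may be read, here and below, as "outside a proper real-algebraic set of Hermitian $m$-tuples". Theorem 1 now gives the following.

**Corollary 1.** *If $m<m_k$, alternative (a) holds for every choice of couplings. If $m_k\le m\le n^2-2$, alternative (b) holds for generic couplings. In particular, for the system alone the threshold is $m_1=2n-2$.*

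Generic couplings with $m_k\le m<m_{k+1}$ thus produce, from hot Ohmic baths and for almost every $U$, semigroups that obey the second law at level $k$ and violate it at level $k+1$. Every step between positivity and complete positivity is realized by a microscopic model.

**Remark 1.** The imaginary parts of $\Gamma_\alpha$ are often discarded. All our proofs remain valid in that case. For undriven baths at a common temperature one then has $\Lambda_\alpha e^{-H/T}=e^{-H/T}\Lambda_\alpha^\dagger$, so the Gibbs state is stationary. Theorem 1(b) then gives the Clausius inequality itself.

## 5. Internal entropy production: arbitrary Hamiltonians

Hamiltonians of physical interest, such as those with local interactions, form sets of measure zero, so Theorem 1 could miss them. In the next result $H$ and the $\Lambda_\alpha$ in (3) are arbitrary. It therefore covers correlated and non-thermal baths as well.

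Call an operator on $(\mathbb C^d)^{\otimes N}$, $d\ge2$, an *$r$-body* operator if it is a sum of terms acting on at most $r$ sites each. These operators form a space of dimension

$$
D=\sum_{j=0}^r\binom Nj(d^2-1)^j .
$$

**Theorem 2.** *(i) For generic couplings with $m<m_k$, every $k$-positive dynamics of the form (3) is completely positive.*

*(ii) Let the couplings be $r$-body operators. Suppose that $r=1$ and $N\ge3$, or that $D^2\le d^N$. Then every positive dynamics of the form (3) is completely positive.*

*Hence a dynamics that is not completely positive violates the second law at level $k$ in case (i), and without any ancilla in case (ii).*

The bound in (i) is sharp by Corollary 1. For fixed $r$ and $d$, condition (ii) holds for all large $N$.

*Proof.* In both cases the couplings may be taken linearly independent, and we establish two facts:

- (A) $\mathrm{Tr}(\Lambda_\alpha X)=0$ for all dark $X$ and all $\alpha$.
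- (B) $a(Y_k)$ is dense in $\mathbb C^m$.

These suffice. By (A) there is a matrix $M$ with $\mathrm{Tr}(\Lambda_\alpha X)=\sum_\beta M_{\alpha\beta}a_\beta(X)$ for all traceless $X$. Thus $q=\langle a,(M+M^\dagger)a\rangle$. By (B) and $k$-positivity, $M+M^\dagger\ge0$, so $q\ge0$ on all traceless matrices.

*Case (i).* The projectivization of $Y_k$ is irreducible, has dimension $m_k-1\ge m$, and spans the projective space of traceless matrices. We use two classical facts.

First, let an irreducible projective variety of positive dimension span its ambient space. Then a general hyperplane section spans the hyperplane, and it is irreducible if the variety has dimension at least two [17, Prop. 18.10]. Applying this $m$ times shows that, for generic couplings, the dark matrices in $Y_k$ span the space of all dark matrices.

Second, by Bertini's theorem, a dense subset of these consists of smooth points of $Y_k$ at which $a:Y_k\to\mathbb C^m$ is a submersion.

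Through such a point $X_0$ there is a curve as in Lemma 1 for every $z$. Hence $\mathrm{Tr}(\Lambda_\alpha X_0)=0$, and (A) follows by continuity and linearity. Moreover, $a(Y_k)$ is a cone containing a neighbourhood of zero, which proves (B).

*Case (ii), proof of (A).* Here $k=1$ and $r<N$. Expand the couplings in a Hermitian basis of all traceless $r$-body operators and redefine the $\Lambda_\alpha$ accordingly. We may thus assume that the $A_\alpha$ are this basis.

Fix a set $S$ of $r+1$ sites and consider

$$
X=|\psi\rangle\langle\phi|,\qquad\psi=\bigotimes_iu_i,\qquad\phi=\bigotimes_iv_i,\qquad v_i\perp u_i\ \text{ for }i\in S .
$$

The non-zero matrices of this form are dark. They span all products of single-site matrices that are traceless on $S$. As $S$ varies, they therefore span all dark matrices.

Put $B=\sum_\alpha\mathrm{Tr}(\Lambda_\alpha X)A_\alpha$. Lemma 1, applied to the lines $X+\zeta|\psi\rangle\langle\chi|$, gives $\langle\psi|B|\chi\rangle=0$ for all $\chi\perp\psi$. Equivalently,

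$$
\big(\langle\psi|B\big)\wedge\langle\psi|=0. \tag{10}
$$

For $i\in S$ write $\langle v_i|=(K_iu_i)^T$ with $K_i$ antisymmetric. Every row vector annihilating $u_i\neq0$ has this form. Let $y$ collect the unconstrained complex entries of the $u_i$, of the $K_i$, and of the remaining $\langle v_i|$.

Then $B$ is a polynomial in $y$, whereas $\langle\psi|$ is a polynomial in $\bar y$. A polynomial identity in $(y,\bar y)$ remains true when the two arguments vary independently. So (10) shows that, for each fixed $y$, *every* product vector is a left eigenvector of $B$.

The eigenvalue is continuous on the connected set of non-zero product vectors and takes finitely many values, so it is constant. Hence $B$ is a multiple of the identity. Being traceless, it vanishes, and (A) follows.

*Case (ii), proof of (B).* It suffices to find $X=|\psi\rangle\langle\phi|\in Y_1$ that commutes with no non-zero $B\in V$. Indeed, the map $W\mapsto a(WXW^{-1})$ on invertible matrices has differential

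$$
K\mapsto\big(\mathrm{Tr}(K[X,A_\alpha])\big)_\alpha
$$

at the identity, and this is then onto. The image of the map is constructible and has an interior point, so it is dense. Note that $[B,X]=0$ makes $\psi$ a right eigenvector and $\langle\phi|$ a left eigenvector of $B$.

Suppose $D^2\le n=d^N$. Let $P_1=1,P_2,\dots,P_D$ be the generalized Pauli strings acting on at most $r$ sites. For a uniformly random unit vector $\psi$ and $i\ne j$, the mean of $|\langle\psi|P_i^\dagger P_j|\psi\rangle|^2$ is $1/(n+1)$. The Gram matrix of the vectors $P_i\psi$ thus has mean squared distance $D(D-1)/(n+1)<1$ from the identity.

So the $P_i\psi$ are linearly independent for some $\psi$, a separating vector in the terminology of [18]. This $\psi$ is an eigenvector of no non-zero $B\in V$, and any non-zero $\phi\perp\psi$ will do.

Suppose instead that $r=1$ and $N\ge3$. Let $\{|j\rangle\}$ be a single-site basis and $\{|\tilde l\rangle\}$ its Fourier transform. Take

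$$
\psi=\sum_jc_j|j\rangle^{\otimes N},\qquad\phi=\sum_lb_l|\tilde l\rangle^{\otimes N}.
$$

Choose all $b_l\ne0$ so that $\phi$ overlaps every $|j\rangle^{\otimes N}$. Then choose all $c_j\ne0$ so that $\psi\perp\phi$.

Let $B=\sum_iB_i$ be a one-body operator. Since $N\ge3$, the component of $B\psi$ along the string with $j'\ne j$ at site $i$ and $j$ elsewhere is $c_j\langle j'|B_i|j\rangle$. So if $\psi$ is an eigenvector, every $B_i$ is diagonal in the first basis. In the same way, $\langle\phi|$ forces every $B_i$ to be diagonal in the Fourier basis. Hence all the $B_i$ are scalars, and a traceless $B$ vanishes. ∎

For thermal baths this gives an explicit test.

**Corollary 2.** *Let linearly independent couplings satisfy (i) or (ii), and let the baths be independent, with common $J$ and $T>0$. Unless $[H,V]\subset V$, the second law is violated, at level $k$ in case (i) and at level $1$ in case (ii).*

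*Proof.* Suppose there is no violation. Then the dynamics is completely positive by Theorem 2. Since $\Lambda_\alpha$ is traceless, Lemma 1 gives $\Lambda_\alpha\in V$.

Thus $V$ is invariant under entrywise multiplication by $\Gamma(\omega_{ij})$. Because $V=V^\dagger$, it is also invariant under multiplication by $\overline{\Gamma(-\omega_{ij})}$.

These two numbers determine $\omega_{ij}$: their real parts are equal if $\omega_{ij}=0$, and are positive with ratio $e^{\omega_{ij}/T}$ otherwise. By interpolation on the finite set of Bohr frequencies, $[H,\cdot\,]$ is a polynomial in the two multiplications, so it preserves $V$. ∎

For example, take three or more spins $1/2$, each coupled through $\sigma_1$ to its own copy of a bath. If $H$ consists of local fields and $\sigma_3\otimes\sigma_3$ bonds, not all zero, the Redfield dynamics violates the second law at every positive temperature.

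## 6. The open driven micro-circuit

The model of [1,6] is a qubit with Hamiltonian $\frac\Delta2(\sigma_3\cos\Omega t+\sigma_1\sin\Omega t)$, where $\Delta,\Omega>0$. It is coupled through $\sigma_1$ and $\sigma_3$ to two identical Ohmic baths. In the rotating frame its generator is (3), with

$$
H=\frac{\Delta\sigma_3-\Omega\sigma_2}{2},\qquad
\Lambda_\xi=\int_0^\infty\! du\,G(u)\,e^{-iHu}e^{-i\Omega u\sigma_2/2}\,\sigma_\xi\,e^{i\Omega u\sigma_2/2}e^{iHu},\qquad\xi=1,3 .
$$

Here $m=2=2n-2$, so the model lies exactly at the threshold of Corollary 1. The driving changes the form (4), and we treat it directly.

Put $\omega_{\rm eff}=\sqrt{\Delta^2+\Omega^2}$, $\omega_\pm=\omega_{\rm eff}\pm\Omega$ and $\kappa=\omega_+/\Delta=\Delta/\omega_-$. For $\zeta\in\mathbb C$ define

$$
\begin{aligned}
P(\zeta)=\mathrm{Re}\Big\{&(\bar\zeta+\kappa)^2\big[\Gamma(-\omega_+)\zeta^2+2\kappa\Gamma(-\Omega)\zeta+\kappa^2\Gamma(\omega_-)\big]\\
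&+(\kappa\bar\zeta-1)^2\big[\kappa^2\Gamma(-\omega_-)\zeta^2-2\kappa\Gamma(\Omega)\zeta+\Gamma(\omega_+)\big]\Big\}.
\end{aligned}\tag{11}
$$

**Theorem 3.** *The micro-circuit dynamics is never completely positive, so it always violates the second law at level $2$. At level $1$:*

*(a) it violates the second law if and only if $P(\zeta)<0$ for some $\zeta$;*

*(b) it does so at all sufficiently low temperatures, for every $\Delta,\Omega,\omega_c$;*

*(c) it obeys the second law if $\omega_+\le2\omega_c$ and $\theta(\omega_+)<1/2$.*

*Proof.* Let $s=\Delta/\omega_{\rm eff}$ and $c=\Omega/\omega_{\rm eff}$. As in [1], use the Pauli matrices

$$
\hat\sigma_1=\sigma_1,\qquad\hat\sigma_2=s\sigma_2+c\sigma_3,\qquad\hat\sigma_3=s\sigma_3-c\sigma_2,
$$

and put $\hat\sigma_\pm=(\hat\sigma_1\pm i\hat\sigma_2)/2$. The combinations $S_\pm=\sigma_3\pm i\sigma_1$ read

$$
S_\pm=s\big[\hat\sigma_3\pm i\kappa^{\mp1}\hat\sigma_+\pm i\kappa^{\pm1}\hat\sigma_-\big].
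$$

The inner conjugation in $\Lambda_\xi$ multiplies $S_\pm$ by $e^{\mp i\Omega u}$. The outer one multiplies $\hat\sigma_\pm$ by $e^{\mp i\omega_{\rm eff}u}$. Hence $\Lambda_\pm=\Lambda_3\pm i\Lambda_1$ are

$$
\begin{aligned}
\Lambda_+&=s\big[\Gamma(-\Omega)\hat\sigma_3+i\kappa^{-1}\Gamma(-\omega_+)\hat\sigma_++i\kappa\,\Gamma(\omega_-)\hat\sigma_-\big],\\
\Lambda_-&=s\big[\Gamma(\Omega)\hat\sigma_3-i\kappa\,\Gamma(-\omega_-)\hat\sigma_+-i\kappa^{-1}\Gamma(\omega_+)\hat\sigma_-\big].
\end{aligned}
$$

By Lemma 1, complete positivity requires $\mathrm{Tr}(\sigma_2\Lambda_\pm)=0$. However, $\mathrm{Tr}(\sigma_2\hat\sigma_3)=-2c$ and $\mathrm{Tr}(\sigma_2\hat\sigma_\pm)=\pm is$, so

$$
\mathrm{Re}\,\mathrm{Tr}\big(\sigma_2(\Lambda_+-\Lambda_-)\big)=\pi s\big[2cJ(\Omega)+s\kappa^{-1}J(\omega_+)+s\kappa J(\omega_-)\big]>0 .
$$

*(a)* In the eigenbasis of $\hat\sigma_3$, the multiples of

$$
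X_\zeta=\begin{pmatrix}\zeta&-i\\-i\zeta^2&-\zeta\end{pmatrix}
$$

are dense in $Y_1$. One finds $\mathrm{Tr}(S_+X_\zeta)=\frac s\kappa(\zeta+\kappa)^2$ and $\mathrm{Tr}(S_-X_\zeta)=-\frac s\kappa(\kappa\zeta-1)^2$. Therefore

$$
q(X_\zeta)=\mathrm{Re}\sum_\pm\overline{\mathrm{Tr}(S_\pm X_\zeta)}\,\mathrm{Tr}(\Lambda_\pm X_\zeta)=\frac{s^2}{\kappa^2}P(\zeta).
$$

If $P$ is somewhere negative, Proposition 1 gives a violation. Otherwise the dynamics is positive. It then decreases the relative entropy between $\varrho$ and $1/2$ [7], where $1/2$ is the maximally mixed state. Differentiating at $t=0$ gives $\sigma_1(\varrho)\ge-2\,\mathrm{Tr}(\varrho\,\mathbb L[1/2])$ for $\Theta=0$, so $\sigma_1$ is bounded below.

*(b)* For real $\zeta$, only $\mathrm{Re}\,\Gamma=\pi g$ enters (11). As $T\to0$,

$$
\frac{P(\zeta)}{\pi}\to\kappa^2J(\omega_-)(\zeta+\kappa)^2+(\kappa\zeta-1)^2\big[J(\omega_+)-2\kappa J(\Omega)\zeta\big].
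$$

This cubic is negative for large $\zeta$.

*(c)* Put

$$
Q=|\zeta+\kappa|^2+|\kappa\zeta-1|^2=(1+\kappa^2)(1+|\zeta|^2).
$$

Replacing every $\Gamma$ in (11) by $\Gamma(0)$ gives $\pi T\big(|\zeta+\kappa|^4+|\kappa\zeta-1|^4\big)\ge\pi TQ^2/2$. Both $(|\zeta|+\kappa)^2$ and $(\kappa|\zeta|+1)^2$ are at most $Q$. By Lemma 2, the replacement thus changes each square bracket by at most $\pi T\theta Q$. Hence

$$
P\ge\pi T\big(\tfrac12-\theta\big)Q^2 .
$$

So $q$ is strictly positive on $Y_1\setminus\{0\}$, and a faithful stationary state exists as in Theorem 1(b). ∎

**Remark 2.** The values used in [1] are $\Omega=2\Delta$, $\omega_c=10^3\Delta$ and $T\approx0.1\Delta$, so that $\kappa=2+\sqrt5$. For $\omega>0$ we have $g(-\omega)\le T$ and $J(\omega)\le g(\omega)\le\omega+T$. These bounds give

$$
\frac{P(2)}\pi\le(2+\kappa)^2\big[(2+\kappa)^2T+\kappa\Delta\big]+(2\kappa-1)^2\big[(4\kappa^2+1)T+\kappa\Delta-8\kappa e^{-1/500}\Delta\big]\le5580\,T-1480\,\Delta .
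$$

The second law is therefore violated for all $T\le\Delta/4$, which includes the case studied in [1]. On the other hand, $\theta(\omega_+)<52(\Delta/T+10^{-3})$, so the same circuit obeys it for all $T\ge120\Delta$. We have not optimized these two values. Between them the exact criterion is Theorem 3(a).

## 7. Conclusions

For independent baths and almost every Hamiltonian, the coupling operators decide whether a Redfield dynamics can be thermodynamically consistent. A single pair of orthogonal states that they fail to connect makes the entropy production unbounded below at every temperature. If there is no such pair, hot wide-band Ohmic baths give a consistent dynamics.

The expectation of [1], that Redfield dynamics need complete positivity to respect the second law, is thus correct for generic sets of fewer than $2n-2$ couplings. It is also correct for one-body couplings on three or more equal sites and for few-body couplings on large systems. It fails from $2n-2$ couplings on, and the micro-circuit itself is a counterexample at high temperature. With a $k$-level ancilla the threshold moves to $k(2n-k)-1$.

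These statements concern the second law imposed on all states. They do not bear on the accuracy of the Redfield equation for restricted or "slipped" initial conditions [10]. It remains open to describe the exceptional Hamiltonians of Theorem 1(a) for couplings not covered by Theorem 2.
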